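\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$m$-ovoids of $Q(4,q)$]{New $m$-ovoids of parabolic quadrics of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $m$-ovoids of the parabolic quadric $Q(4,q)$, $q$ an odd square, for every $m$ with $1\le m\le q$ and $m\equiv 0$ or $1\pmod{\sqrt q}$. For odd $q$, infinite families were previously known only for $m=1$, $\frac{q-1}{2}$, $\frac{q+1}{2}$, $\frac{q+3}{2}$ and $q$. We also prove that for every odd prime power $q=p^h$, an $m$-ovoid of $Q(4,q)$ meets each elliptic quadric in $m$ modulo $p^{\lceil h/2\rceil}$ points. This modulus is best possible, so the congruence modulo $q$ conjectured by Feng, Momihara and Xiang fails for all odd non-prime $q$.
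\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence problem for $m$-ovoids of $Q(4,q)$, the generalized quadrangle formed by the points and lines of a non-singular quadric of $\PG(4,q)$. Thas \cite{thas} introduced $m$-ovoids as a generalization of ovoids. Together with tight sets they make up the intriguing sets of Bamberg, Law and Penttila \cite{BLP}.

Each line of $Q(4,q)$ has $q+1$ points and each point is on $q+1$ lines. A point outside a line is collinear with exactly one point of that line. An {\it $m$-ovoid} is a set of points containing exactly $m$ points of each line, and an {\it ovoid} is a $1$-ovoid. A hyperplane section of $Q(4,q)$ is a cone, a hyperbolic quadric $Q^+(3,q)$ or an elliptic quadric $Q^-(3,q)$. By an {\it elliptic quadric of $Q(4,q)$} we mean a section of the last kind; these are the classical ovoids. The complement of an $m$-ovoid is a $(q+1-m)$-ovoid, and the basic question is which values $1\le m\le q$ occur.

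For even $q$ all of them do \cite{CCEM}. Much less is known for odd $q$. The hemisystems of Cossidente and Penttila \cite{CP} yield $\frac{q+1}{2}$-ovoids. Feng, Momihara and Xiang \cite{FMX} constructed $\frac{q-1}{2}$-ovoids for $q\equiv 3\pmod 4$, and Feng and Tao \cite{FT} did the same for $q\equiv 1\pmod 4$, $q>5$. With complements, this gives the five values
\begin{equation}\label{known}
m=1,\quad \frac{q-1}{2},\quad \frac{q+1}{2},\quad \frac{q+3}{2},\quad q.
\end{equation}
The only other values that we know to have been realized for odd $q$ are $m=3,7$ for $q=9$, which come from a computer search in \cite{BLP}; see \cite[Table 1]{FT}.

We show that if $q$ is an odd square, then $Q(4,q)$ has an $m$-ovoid whenever $1\le m\le q$ and $m\equiv 0$ or $1\pmod{\sqrt q}$ (Theorem~\ref{main1}). For each odd square $q\ge 25$ this adds $2(\sqrt q-1)$ values to the list \eqref{known}. The new values are spread evenly over the whole range, starting with $m=\sqrt q$. For each of them we obtain a number of inequivalent examples that grows faster than any power of $q$.

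Our second result holds for all odd $q=p^h$, $p$ prime. Ball \cite{ball} proved that an ovoid meets each elliptic quadric of $Q(4,q)$ in $1$ modulo $p$ points (see also \cite{BGS}), and he extended this to $m$-ovoids in unpublished notes quoted in \cite{FMX}. It was conjectured in \cite{FMX} that an $m$-ovoid meets each elliptic quadric in $m$ modulo $q$ points. We prove the congruence modulo $p^{\lceil h/2\rceil}$ (Theorem~\ref{main2}) and show that no higher power of $p$ will do (Proposition~\ref{sharp}). Chandler \cite{chandler} obtained a modulus of the same shape for the intersection of a unital with a Hermitian curve. For square $q$, our two theorems together determine all $m$ for which some $m$-ovoid contains, or is disjoint from, an elliptic quadric (Corollary~\ref{iff}).

In contrast with \cite{FMX,FT}, we do not prescribe an automorphism group. We start from $q$ elliptic quadrics that meet pairwise in one point $P_\infty$. A union of $d$ of them has $d$ points on each line missing $P_\infty$, but only one point on each line through $P_\infty$. To correct this we need a set with the opposite imbalance that avoids most of the $q$ quadrics. We find one inside the union of the cone $P_\infty^\perp$ and only $\sqrt q$ of the quadrics. It is modelled on the hemisystems of Bamberg, Giudici and Royle \cite{BGR}, taken over the subfield $\F_{\sqrt q}$. The idea of using a set of parameter values on one half of a configuration, and the complementary set on the other half, is theirs. In a hemisystem the two sets must have sizes $\frac{\sqrt q\pm1}{2}$. In our setting their sizes are unrestricted, and this is what allows $m$ to vary. The proofs below do not depend on \cite{BGR}.

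\section{A family of $m$-ovoids of $Q(4,q)$ with $m\equiv 0,1\pmod{\sqrt q}$}

In this section we first list the lines of $Q(4,q)$ in suitable coordinates. We then study a function with values in $\F_{\sqrt q}$ along these lines, and use it to define the $m$-ovoids.

\subsection{The model of $Q(4,q)$ and its lines}\label{model}
Let $q$ be an odd prime power. As in \cite{FMX}, we take $Q(4,q)$ to be the quadric defined on the $\F_q$-space $V=\F_q\times\F_q\times\F_{q^2}\times\F_q$ by
\[
f(x_1,x_2,y,z)=x_1x_2+y^{q+1}-z^2.
\]
Orthogonality refers to the polar form $x_1x_2'+x_1'x_2+yy'^q+y^qy'-2zz'$, and we denote a projective point by any vector spanning it. Put
\[
P_\infty=(0,1,0,0),\qquad U=\{\omega\in\F_{q^2}\mid \omega^{q+1}=1\}.
\]
The points of $Q(4,q)$ in the hyperplane $P_\infty^\perp: x_1=0$ are $P_\infty$ and the points $(0,b,\omega,1)$ with $b\in\F_q$, $\omega\in U$. The remaining points are
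\[
[y,z]:=(1,z^2-y^{q+1},y,z),\qquad y\in\F_{q^2},\ z\in\F_q.
\]
The lines of $Q(4,q)$ are of two types.
\begin{enumerate}
\item The lines through $P_\infty$ are
\[
L_\omega=\{P_\infty\}\cup\{(0,b,\omega,1)\mid b\in\F_q\},\qquad \omega\in U.
\]
\item A line missing $P_\infty$ has a unique point $(0,b,\omega,1)$ in $P_\infty^\perp$. Subtracting a multiple of this vector from another point of the line, we find a point $[y,0]$ on it. These two points are orthogonal, so the line is
\begin{equation}\label{line}
L_{y,\omega}=\{[y+t\omega,t]\mid t\in\F_q\}\cup\{(0,b,\omega,1)\},\quad b=-(y\omega^q+y^q\omega).
\end{equation}
\end{enumerate}
For $t\in\F_q$, the hyperplane $z=tx_1$ meets $Q(4,q)$ in
\[
E_t=\{P_\infty\}\cup\{[y,t]\mid y\in\F_{q^2}\}.
\]
This section has $q^2+1$ points, so it is an elliptic quadric.

\subsection{The functions $F$ and $G$}
For the rest of this section let $q=r^2$. For $x\in\F_q$ we write $\bar x=x^r$ and $\re(x)=(x+\bar x)/2$. Fix an $\F_r$-linear map $\pi:\F_q\to\F_r$ with kernel $\F_r$. Then
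\[
R(y)=\pi(y^{q+1})
\]
is a quadratic form on the $4$-dimensional $\F_r$-space $\F_{q^2}$, with polar form
\[
\beta(y,y')=\pi(yy'^q+y^qy').
\]

\begin{lemma}\label{coord}
There is an $\F_r$-linear identification $y=(u,v,w)$ of $\F_{q^2}$ with $\F_r\times\F_r\times\F_q$ such that $R(y)=uv-w\bar w$, and such that every $\omega\in U$ has the form
\[
\omega=c_\omega\,(1,a_\omega\bar a_\omega,a_\omega),\qquad c_\omega\in\F_r^*,\ a_\omega\in\F_q.
\]
\end{lemma}

\begin{proof}
The form $\beta$ is non-degenerate, because $\pi\circ\tr_{q^2/q}$ is a nonzero $\F_r$-linear functional on the field $\F_{q^2}$. A nonzero $y$ satisfies $R(y)=0$ exactly when $y^{q+1}\in\F_r^*$, and there are $(r-1)(r^2+1)$ such $y$. Hence $R$ is of elliptic type.

Choose $e\in\F_{q^2}$ such that $e^{q+1}$ is a nonsquare of $\F_r$. Then $R(e)=0$, so $e$ belongs to a hyperbolic pair. The orthogonal complement of this pair is an anisotropic plane, and is therefore isometric to $\F_q$ with the form $-w\bar w$. This gives coordinates with $R=uv-w\bar w$ and $e=(0,1,0)$.

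Let $\omega=(u,v,w)\in U$. Then $uv-w\bar w=\pi(1)=0$. If $u=0$, then $w=0$ and $\omega=ve$, so $1=v^2e^{q+1}$, contrary to the choice of $e$. Thus $u\ne0$, and we take $c_\omega=u$ and $a_\omega=w/u$.
\end{proof}

We fix such an identification. We also fix a nonsquare $\theta$ of $\F_q$ and put $\nu=\theta\bar\theta$, which is a nonsquare of $\F_r$. With $\eta_r$ the quadratic character of $\F_r$, define $\sigma:\F_r\cup\{\infty\}\to\{1,-1\}$ by
\[
\sigma(u)=\eta_r(u^2-\nu)\quad(u\in\F_r),\qquad \sigma(\infty)=1.
\]
For $k\in\F_q$, define $\varphi_k:\F_r\cup\{\infty\}\to\F_r$ by
\[
\varphi_k(u)=\frac{uk\bar k+\re(\theta k^2)}{u^2-\nu}\quad(u\in\F_r),\qquad \varphi_k(\infty)=0.
\]

\begin{lemma}\label{invol}
For every $k\in\F_q$ there is an involution $\iota$ of $\F_r\cup\{\infty\}$ such that $\varphi_k\circ\iota=\varphi_k$ and $\sigma\circ\iota=-\sigma$.
\end{lemma}

\begin{proof}
Since $\varphi_0$ is identically zero, an involution that works for $k=1$ also works for $k=0$. So assume $k\neq0$, and put
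\[
x=\theta k^2,\qquad A=k\bar k,\qquad C=\re(x),\qquad \Delta=C^2-\nu A^2.
\]
From $x\bar x=\nu A^2$ we get $\Delta=d^2$, where $d=(x-\bar x)/2$. As $x$ is a nonsquare of $\F_q$, it does not lie in $\F_r$, so $d\ne0$. Since $\bar d=-d$, we have $d\notin\F_r$. Therefore $\Delta$ is a nonsquare of $\F_r$.

We use $s=Au+C$ as a new coordinate on $\F_r\cup\{\infty\}$, and put
\[
\kappa(s)=s^2-2Cs+\Delta=A^2(u^2-\nu).
\]
For $s\in\F_r$ we have $\varphi_k=A^2s/\kappa(s)$ and $\sigma=\eta_r(\kappa(s))$. Let $\iota$ be the map $s\mapsto\Delta/s$. For $s\ne0,\infty$, the identity
\[
\kappa(\Delta/s)=\Delta s^{-2}\kappa(s)
\]
shows that $\iota$ preserves $\varphi_k$ and changes the sign of $\sigma$. At the two remaining points $s=0$ and $s=\infty$, the function $\varphi_k$ vanishes, while $\sigma$ takes the values $\eta_r(\Delta)=-1$ and $1$ respectively.
\end{proof}

Next we define two $\F_r$-valued functions:
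\begin{align*}
F(y)&=v-\frac{uw\bar w+\re(\theta w^2)}{u^2-\nu}, && y=(u,v,w)\in\F_{q^2},\\
G(b,\omega)&=-c_\omega^{-1}\pi(b)-\re(\theta a_\omega^2), && b\in\F_q,\ \omega\in U.
\end{align*}

\begin{lemma}\label{restrict}
Let $y\in\F_{q^2}$, $\omega\in U$ and $b=-(y\omega^q+y^q\omega)$. For $u\in\F_r$, let $y_u$ be the unique element of $y+\F_r\omega$ with first coordinate $u$. Then there is $k\in\F_q$ such that
\[
F(y_u)=G(b,\omega)-\varphi_k(u)\qquad\text{for all } u\in\F_r.
\]
\end{lemma}

\begin{proof}
Write $a=a_\omega$, $G=G(b,\omega)$ and $y_0=(0,v_0,w_0)$. By Lemma~\ref{coord},
\[
y_u=(u,\ v_0+ua\bar a,\ w_0+ua).
\]
Since $\beta(\omega,\omega)=0$, we have
\[
-\pi(b)=\beta(y,\omega)=\beta(y_0,\omega)=c_\omega\big(v_0-2\re(w_0\bar a)\big),
\]
and hence
\begin{equation}\label{Gvalue}
G=v_0-2\re(w_0\bar a)-\re(\theta a^2).
\end{equation}
Substituting $y_u$ into $F$ and using \eqref{Gvalue}, we obtain
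\begin{align*}
(u^2-\nu)F(y_u)&=(u^2-\nu)(v_0+ua\bar a)-u\big(w_0\bar w_0+2u\re(w_0\bar a)+u^2a\bar a\big)\\
&\qquad-\re(\theta w_0^2)-2u\re(\theta w_0a)-u^2\re(\theta a^2)\\
&=u^2G-u\big(w_0\bar w_0+2\re(\theta w_0a)+\nu a\bar a\big)-\nu v_0-\re(\theta w_0^2).
\end{align*}
Now take $k=w_0+\bar\theta\bar a$. Then
\begin{align*}
k\bar k&=w_0\bar w_0+2\re(\theta w_0a)+\nu a\bar a,\\
\re(\theta k^2)&=\re(\theta w_0^2)+2\nu\re(w_0\bar a)+\nu\re(\theta a^2)=\re(\theta w_0^2)+\nu v_0-\nu G.
\end{align*}
It follows that $(u^2-\nu)F(y_u)=(u^2-\nu)G-uk\bar k-\re(\theta k^2)$, as claimed.
\end{proof}

\subsection{The construction of the set $\cM$}
Let $m$ be an integer with $2\le m\le q-1$ and $m\equiv0$ or $1\pmod r$. Write
\[
m=ri+\delta,\qquad 1\le i\le r-1,\quad \delta\in\{0,1\}.
\]
Since $r\le m\le q-r+1$, we have
\begin{equation}\label{range}
\frac{r-1}{2}\le m-\frac{r+1}{2}\le q-r-\frac{r-1}{2}.
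\end{equation}
We may therefore choose subsets
\[
I\subseteq\F_r\ \text{ with }\ |I|=i,\qquad D\subseteq\F_q\setminus\F_r\ \text{ with }\ |D|=m-\frac{r+1}{2}.
\]
Apart from their sizes, $I$ and $D$ are arbitrary. For $\lambda\in\F_r$ let $\epsilon(\lambda)=1$ if $\lambda\in I$, and $\epsilon(\lambda)=-1$ otherwise. Put
\begin{align*}
S&=\{[y,z]\mid z\in\F_r,\ y=(u,v,w)\in\F_{q^2},\ \sigma(u)\,\epsilon(F(y))=1\},\\
T&=\{(0,b,\omega,1)\mid b\in\F_q,\ \omega\in U,\ G(b,\omega)\in I\},\\
W&=\{[y,z]\mid z\in D,\ y\in\F_{q^2}\}.
\end{align*}
These three sets are pairwise disjoint and do not contain $P_\infty$. We define
\begin{equation}\label{movoid}
\cM=\begin{cases}S\cup T\cup W,&\text{if }\delta=0,\\ S\cup T\cup W\cup\{P_\infty\},&\text{if }\delta=1.\end{cases}
\end{equation}

\begin{thm}\label{main1}
The set $\cM$ in \eqref{movoid} is an $m$-ovoid of $Q(4,q)$. Consequently, if $q$ is an odd square, then $Q(4,q)$ has an $m$-ovoid for every $m$ with $1\le m\le q$ and $m\equiv0$ or $1\pmod{\sqrt q}$.
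\end{thm}

\begin{proof}
We count the points of $\cM$ on the two types of lines.
\begin{enumerate}
\item The line $L_\omega$. It misses $S$ and $W$. The map $b\mapsto G(b,\omega)$ is a non-constant $\F_r$-affine map from $\F_q$ to $\F_r$, so it takes each value $r$ times. Hence $|L_\omega\cap T|=ri$, and $|L_\omega\cap\cM|=ri+\delta=m$.

\vspace{0.1in}
\item The line $L_{y,\omega}$. It misses $P_\infty$, and by \eqref{line} it has exactly $|D|$ points in $W$. The only points of this line that can lie in $S\cup T$ are $(0,b,\omega,1)$ and the $r$ points $[y+t\omega,t]$ with $t\in\F_r$. We label these $r+1$ points by $\F_r\cup\{\infty\}$. The point $(0,b,\omega,1)$ gets the label $\infty$, and $[y+t\omega,t]$ gets the label $u$ for which $y+t\omega=y_u$ in the notation of Lemma~\ref{restrict}.

Let $k$ be given by that lemma. The point labelled $u$ lies in $S\cup T$ if and only if
\begin{equation}\label{sign}
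\sigma(u)\,\epsilon\big(G(b,\omega)-\varphi_k(u)\big)=1.
\end{equation}
For $u\in\F_r$ this follows from the definition of $S$. For $u=\infty$ it is the definition of $T$, since $\sigma(\infty)=1$ and $\varphi_k(\infty)=0$. The left-hand side of \eqref{sign} is always $\pm1$, and it changes sign under the involution of Lemma~\ref{invol}. So \eqref{sign} holds for exactly $\frac{r+1}{2}$ labels, and
\[
|L_{y,\omega}\cap\cM|=\frac{r+1}{2}+|D|=m.
\]
\end{enumerate}
Thus $\cM$ is an $m$-ovoid. The two remaining values $m=1$ and $m=q$ are given by an elliptic quadric and its complement.
\end{proof}

\begin{cor}\label{many}
Let $q=r^2$ be odd, $2\le m\le q-1$, and $m\equiv0$ or $1\pmod r$. Up to collineations, the number of $m$-ovoids of $Q(4,q)$ is at least
\[
q^{-11}\binom{q-r}{m-\frac{r+1}{2}}\ \ge\ q^{-11}(2r)^{\frac{r-1}{2}}.
\]
\end{cor}

\begin{proof}
Different sets $D$ give different sets $\cM$. For $q=p^h$, the collineation group $\mathrm{P\Gamma O}(5,q)$ of $Q(4,q)$ has order $hq^4(q^2-1)(q^4-1)<q^{11}$. This proves the first bound. Put $j=\frac{r-1}{2}$. By \eqref{range}, the binomial coefficient is at least $\binom{q-r}{j}\ge\big(\frac{q-r}{j}\big)^j=(2r)^j$.
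\end{proof}

\begin{remark}
1. For $q=9$ the construction gives $m=3,4,6,7$, so the values $3$ and $7$ found in \cite{BLP} now belong to an infinite family of parameters. For $r\ge5$, the three middle values in \eqref{known} are congruent to $\frac{r-1}{2}$, $\frac{r+1}{2}$, $\frac{r+3}{2}$ modulo $r$, and none of these is $0$ or $1$ modulo $r$. Hence all $2(r-1)$ values given by \eqref{movoid} lie outside \eqref{known}. For $q=25$ they are $5,6,10,11,15,16,20,21$.

2. The condition $\sigma(u)\epsilon(F(y))=1$ holds at $\frac{r\pm1}{2}$ points of each affine line $y+\F_r\omega$ with $\omega\in U$. On an affine line with the singular direction $e=(0,1,0)$ it holds at $i$ or $r-i$ points. A hemisystem has to be balanced in all singular directions of $R$, which would force $i=\frac{r\pm1}{2}$. The lines of $Q(4,q)$ involve only the directions in $U$, and $e$ was chosen not to be one of them.
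\end{remark}

\section{Intersections of $m$-ovoids with elliptic quadrics}

In this section $q=p^h$ is any odd prime power, $\eta$ is the quadratic character of $\F_q$ with $\eta(0)=0$, and $\cM$ is an arbitrary $m$-ovoid of $Q(4,q)$. We keep the model of Section~\ref{model}. The hyperplane $z=0$ is elliptic, and it equals $(0,0,0,1)^\perp$, where $f(0,0,0,1)=-1$. Comparing discriminants, we see that for $0\ne X\in V$ the hyperplane $X^\perp$ is elliptic if and only if $-f(X)$ is a nonzero square. By Witt's theorem, the isometry group of $f$ is transitive on elliptic hyperplanes.

We need the following standard facts \cite[Chapter 5]{LN}. If $\chi$ is a nontrivial multiplicative character of $\F_q$, then its Gauss sum $g(\chi)$ has absolute value $\sqrt q$, and $g(\eta)^2=\eta(-1)q$. If also $\chi\ne\eta$, then the Jacobi sum $J(\chi,\eta)=\sum_{s\ne0}\chi(s)\eta(1-s)$ equals $g(\chi)g(\eta)/g(\chi\eta)$. For such $\chi$ it follows that
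\begin{equation}\label{jacobi}
J(\chi,\eta)\,J(\chi\eta,\eta)=\eta(-1)q.
\end{equation}
The next lemma is also well known.

\begin{lemma}\label{nonell}
We have $|\cM|=m(q^2+1)$, and $|\cM\cap H|\equiv m\pmod q$ for every non-elliptic hyperplane $H$.
\end{lemma}

\begin{proof}
There are $(q+1)(q^2+1)$ lines and each point is on $q+1$ of them, which gives $|\cM|$. A hyperbolic section is a disjoint union of $q+1$ lines, so it contains $m(q+1)$ points of $\cM$. A cone contains $1+(m-1)(q+1)$ or $m(q+1)$ points of $\cM$, according as its vertex is in $\cM$ or not.
\end{proof}

For $t\in\F_q$ we define the integer
\[
\Phi(t)=\sum_{(x_1,x_2,y,z)\in\cM}\eta\big(y^{q+1}+tx_1x_2\big)=\sum_{(x_1,x_2,y,z)\in\cM}\eta\big(z^2-(1-t)x_1x_2\big).
\]
The sums run over projective points, and the summands do not depend on the representatives. These quadratic forms are the ones that enter the construction in \cite{FMX}; here they serve as test functions.

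\begin{lemma}\label{vanish}
If $t$ is zero or a nonsquare, then $\Phi(t)\equiv0\pmod q$.
\end{lemma}

\begin{proof}
For $(a:b)\in\PG(1,q)$ put $X_{a,b}=((1-t)b^2,a^2,0,-ab)$. This vector is nonzero because $t\ne1$, and $-f(X_{a,b})=ta^2b^2$ is not a nonzero square. So none of the $q+1$ hyperplanes
\[
X_{a,b}^\perp:\quad x_1a^2+2zab+(1-t)x_2b^2=0
\]
is elliptic. For a fixed point $(x_1,x_2,y,z)$, the left-hand side is a binary quadratic form in $a,b$. It has $1+\eta(z^2-(1-t)x_1x_2)$ zeros in $\PG(1,q)$, unless it vanishes identically. In that case it has $q+1$ zeros, and the same formula is correct modulo $q$. Counting incidences and applying Lemma~\ref{nonell}, we get
\[
|\cM|+\Phi(t)\equiv\sum_{(a:b)}|\cM\cap X_{a,b}^\perp|\equiv(q+1)m\pmod q.
\]
Since $|\cM|\equiv m\pmod q$, the lemma follows.
\end{proof}

\begin{thm}\label{main2}
Let $q=p^h$ be odd, let $\cM$ be an $m$-ovoid of $Q(4,q)$, and let $E$ be an elliptic quadric of $Q(4,q)$. Then
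\[
|\cM\cap E|\equiv m\pmod{p^{\lceil h/2\rceil}}.
\]
\end{thm}

\begin{proof}
We may assume that $E$ is the section by $z=0$. Then
\begin{equation}\label{phione}
\Phi(1)=|\cM|-|\cM\cap E|\equiv m-|\cM\cap E|\pmod q.
\end{equation}
For a multiplicative character $\chi$ of $\F_q$ put $\widehat\Phi(\chi)=\sum_{t\ne0}\Phi(t)\chi(t)$. The congruences below are taken in the ring of all algebraic integers. The characters $\chi$ and $\chi\eta$ agree on the nonzero squares, so Lemma~\ref{vanish} gives
\begin{equation}\label{twist}
\widehat\Phi(\chi)\equiv\widehat\Phi(\chi\eta)\pmod q.
\end{equation}
We claim that $\widehat\Phi(\chi)^2\equiv0\pmod q$ for every $\chi$. Let $\chi_0$ be the trivial character.
\begin{enumerate}
\item $\chi\in\{\chi_0,\eta\}$. For all $A,B\in\F_q$ the sum $\sum_{t\in\F_q}\eta(B+tA)$ is $0$ or $\pm q$. Hence $\widehat\Phi(\chi_0)\equiv-\Phi(0)\equiv0\pmod q$ by Lemma~\ref{vanish}. By \eqref{twist}, also $\widehat\Phi(\eta)\equiv0\pmod q$.

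\vspace{0.1in}
\item $\chi\notin\{\chi_0,\eta\}$. For $A,B\in\F_q$ we have
\[
\sum_{t\ne0}\chi(t)\eta(B+tA)=\begin{cases}0,&\text{if }AB=0,\\ \chi(-B/A)\eta(B)J(\chi,\eta),&\text{if }AB\ne0.\end{cases}
\]
Taking $A=x_1x_2$, $B=y^{q+1}$ and summing over $\cM$, we see that $J(\chi,\eta)$ divides $\widehat\Phi(\chi)$. In the same way $J(\chi\eta,\eta)$ divides $\widehat\Phi(\chi\eta)$. By \eqref{twist} and \eqref{jacobi},
\[
\widehat\Phi(\chi)^2\equiv\widehat\Phi(\chi)\widehat\Phi(\chi\eta)\equiv0\pmod q.
\]
\end{enumerate}
This proves the claim, so each $\widehat\Phi(\chi)/\sqrt q$ is an algebraic integer. The sum of these numbers over all $\chi$ is $(q-1)\Phi(1)/\sqrt q$. Its square is a rational algebraic integer, and therefore $q$ divides $\Phi(1)^2$. Thus $p^{\lceil h/2\rceil}$ divides $\Phi(1)$, and \eqref{phione} completes the proof.
\end{proof}

\begin{cor}\label{iff}
Let $q$ be an odd square and $1\le m\le q$.
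\begin{enumerate}
\item Some $m$-ovoid of $Q(4,q)$ is disjoint from an elliptic quadric if and only if $m\equiv0\pmod{\sqrt q}$.
\item Some $m$-ovoid of $Q(4,q)$ contains an elliptic quadric if and only if $m\equiv1\pmod{\sqrt q}$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{main2} with $|\cM\cap E|=0$ or $q^2+1$. For sufficiency, the cases $m=1$ and $m=q$ are clear. Otherwise take $\cM$ as in \eqref{movoid}. By \eqref{range}, $D$ is a nonempty proper subset of $\F_q\setminus\F_r$. If $\delta=0$, then $\cM$ is disjoint from $E_t$ for $t\notin D\cup\F_r$. If $\delta=1$, then $\cM$ contains $E_t$ for $t\in D$.
\end{proof}

This proof shows that every $m$-ovoid in \eqref{movoid} is a counterexample to the conjecture in \cite{FMX}. To see that Theorem~\ref{main2} is sharp for non-square $q$ as well, we compute one intersection number of an ovoid due to Kantor \cite{kantor}. For $h=1$ it suffices to take two elliptic quadrics meeting in a conic.

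\begin{prop}\label{sharp}
Let $q=p^h$ be odd, with $h\ge2$. Then some ovoid of $Q(4,q)$ meets some elliptic quadric in $q+1\pm p^{\lceil h/2\rceil}$ points, for one of the two signs.
\end{prop}

\begin{proof}
Here we write the quadric as $X_0X_4+X_1X_3=X_2^2$. Let $\tr$ be the trace from $\F_q$ to $\F_p$. Since $q/p<(q-1)/2$, there is a nonsquare $n$ with $\tr(n)\ne0$. Kantor's ovoid is
\[
\cK=\{(1,x,y,nx^p,y^2-nx^{p+1})\mid x,y\in\F_q\}\cup\{(0,0,0,0,1)\}.
\]
Indeed, on two distinct points of the first kind the polar form takes the value $(y-y')^2-n(x-x')^{p+1}\ne0$, and none of them is orthogonal to $(0,0,0,0,1)$. So $\cK$ consists of $q^2+1$ pairwise non-collinear points.

Let $H$ be the hyperplane $X_4=X_1-n^{-1}X_3$. The points of $\cK\cap H$ correspond to the solutions of $y^2=nx^{p+1}-x^p+x$. Substituting $x=1/s$ for $x\neq0$ and using $\eta(n)=-1$, we find
\[
|\cK\cap H|=q+1+N,\qquad N=\sum_{s\in\F_q}\eta(s^p-s+n).
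\]
The map $s\mapsto s^p-s$ is $p$-to-one onto the kernel of $\tr$. With $\zeta$ a primitive complex $p$-th root of unity and $g(\eta)=\sum_x\eta(x)\zeta^{\tr(x)}$, this gives
\[
N=p\sum_{\tr(x)=\tr(n)}\eta(x)=g(\eta)\sum_{\lambda\in\F_p^*}\eta(\lambda)\zeta^{-\lambda\tr(n)}.
\]
If $h$ is even, then $\eta$ is trivial on $\F_p^*$ and the last sum is $-1$. If $h$ is odd, the last sum is a quadratic Gauss sum over $\F_p$, of absolute value $\sqrt p$. In both cases $N=\pm p^{\lceil h/2\rceil}$. As $h\ge2$, we have $|\cK\cap H|\not\equiv1\pmod q$, so $H$ is elliptic by Lemma~\ref{nonell}.
\end{proof}

\section{Remarks and Open Problems}
For an odd square $q\ge25$, Theorem~\ref{main1} and the list \eqref{known} together give $2\sqrt q+3$ values of $m$ for which $Q(4,q)$ has an $m$-ovoid. Dually, for each of these $m$ the symplectic quadrangle $W(3,q)$ has a set of lines covering every point exactly $m$ times.

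The construction needs a subfield of index $2$. It gives nothing for non-square $q$, and in particular it does not contain the family of \cite{FMX}. If $q=p^h$ with $h$ odd, then by Theorem~\ref{main2} an $m$-ovoid that contains or misses an elliptic quadric has $m\equiv1$ or $0\pmod{p^{(h+1)/2}}$. For prime $q$ and $1\le m\le q$ this leaves only $m=1$ and $m=q$. For $h\ge3$ we do not know whether the other permitted values occur; the smallest case is that of a $9$-ovoid of $Q(4,27)$. We also do not know whether $Q(4,q)$, $q$ an odd square, can have an $m$-ovoid with $1<m<\sqrt q$. By Corollary~\ref{iff}, such a set would meet every elliptic quadric and contain none.

\end{document}
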